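\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The biharmonic heat kernel estimate]{A short proof of the biharmonic heat kernel estimate on complete Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of F. He's Li--Yau type estimate for the biharmonic heat kernel, by writing $e^{-t\Delta^2}$ as a Gaussian average of the ordinary heat semigroup at complex times. The argument removes the volume ratio factors from He's estimate and allows any decay constant below the Euclidean one. We also give a short proof of He's uniqueness theorem for the Cauchy problem, with no curvature assumption. The conservation law and the uniform $L^\infty$ estimate follow without noncollapsing hypotheses.
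\end{abstract}

\maketitle

\section{Introduction}

Since the work of P. Li and S.-T. Yau \cite{LY1986}, it has been known that the heat kernel of a complete manifold with nonnegative Ricci curvature obeys Gaussian bounds. This article concerns the corresponding upper bound for the biharmonic heat equation
\begin{equation}\label{eqn}
\partial_t u+\Delta^2u=0,
\end{equation}
and the uniqueness of its solutions. Throughout, $M$ is a complete connected Riemannian manifold of dimension $n\geq2$ without boundary, $d$ is its distance, and $V_p(r)$ is the volume of the geodesic ball $B(p,r)$. The biharmonic heat kernel $b(p,q,t)$ is the continuous integral kernel of the operator $e^{-t\Delta^2}$ on $L^2(M)$.

On $\R^n$ the kernel oscillates, and up to polynomial factors its amplitude is $\exp(-\sigma|p-q|^{4/3}/t^{1/3})$, where
\[
\sigma=\frac{3\sqrt[3]{2}}{16},
\]
see the survey \cite{BG2013}. For noncompact $M$ with $Ric\geq0$, F. He \cite[Theorem 1.1]{He2022} proved that
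\begin{equation}\label{He}
|b(p,q,t)|\leq\frac{C\,\Psi_p(t)\Psi_q(t)}{\sqrt{V_p(t^{1/4})V_q(t^{1/4})}}\exp\Big(-\frac{c(n)\,d(p,q)^{4/3}}{t^{1/3}}\Big).
\end{equation}
The factor $\Psi_p(t)\geq1$ is built from the volume ratios $V_p(r)/r^n$, and it is unbounded in $t$ unless the volume growth is maximal. We prove the following stronger statement.

\begin{thm}\label{thm: kernel}
Let $p,q\in M$, $t>0$ and $K\geq 0$. Suppose $Ric\geq-K$ on $B(p,2t^{1/4})\cup B(q,2t^{1/4})$. Then for every $0<c<\sigma$,
\[
|b(p,q,t)|\leq\frac{C(n,c)\,e^{C(n)\sqrt K\,t^{1/4}}}{\sqrt{V_p(t^{1/4})V_q(t^{1/4})}}\exp\Big(-\frac{c\,d(p,q)^{4/3}}{t^{1/3}}\Big).
\]
In particular, if $Ric\geq0$ on $M$, then (\ref{He}) holds for all $p,q$ and $t>0$, with $C=C(n)$, $c(n)=1/5$, and with $\Psi_p(t)\Psi_q(t)$ replaced by $1$.
\end{thm}

\begin{rem}
Bounds of this shape are known in several related settings, and our main point is the simplicity of the proof.

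(i) The closest result is due to Dungey \cite{Du2000}. He passes from sharp pointwise Gaussian bounds for a self-adjoint operator to bounds for its powers, obtaining every $c<\sigma$ for the square. He assumes two-sided polynomial volume bounds that are uniform in the center, which $Ric\geq0$ does not guarantee. Street \cite{St2024} obtains higher order Gaussian bounds on doubling spaces from scale-invariant hypoelliptic estimates for the higher order equation.

(ii) Kernels of general functions of $\sqrt{-\Delta}$ can be estimated by the method of Cheeger, Gromov and Taylor \cite{CGT1982}. For $e^{-t\Delta^2}$ it requires the finite propagation speed of waves and a decay estimate for the Fourier transform of $e^{-\xi^4}$. In our proof of Theorem \ref{thm: kernel} these are replaced by one integration by parts and one explicit Gaussian integral.
\end{rem}

We turn to the Cauchy problem. The next theorem is \cite[Theorem 1.3]{He2022} with the assumption on the Ricci curvature removed.

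\begin{thm}\label{thm: uniqueness}
Let $u$ be a smooth solution of (\ref{eqn}) on $M\times(0,T]$ with $u(\cdot,t)\to0$ in $L^2_{loc}$ as $t\to0$. Suppose that for some $p\in M$, some $a>0$ and some positive nondecreasing function $L$,
\begin{equation}\label{class}
\int_0^Tt^a\int_{B(p,R)}u^2\leq e^{L(R)}\quad\text{for all large }R,\qquad\int_1^\infty\frac{r^3}{L(r)^3}\,dr=\infty.
\end{equation}
Then $u\equiv0$.
\end{thm}

Combining the two theorems gives Corollaries 1.4 and 1.5 of \cite{He2022} without their lower bounds on volume.

\begin{cor}\label{cor}
If $Ric\geq-K$ on $M$ for a constant $K\geq0$, then $\int_Mb(x,y,t)\,dy=1$ for all $x\in M$ and $t>0$. If $Ric\geq0$, then every solution of (\ref{eqn}) on $M\times(0,T]$ which satisfies (\ref{class}) and has bounded initial data $u_0$ in the $L^2_{loc}$ sense obeys
\[
\|u(\cdot,t)\|_{L^\infty(M)}\leq C(n)\|u_0\|_{L^\infty(M)},\qquad0<t\leq T.
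\]
\end{cor}

The proofs in \cite{He2022} integrate (\ref{eqn}) by parts against weights. This calls for distance-like functions with controlled Laplacian and for a fourth order mean value inequality. We need neither. Apart from basic facts about the heat semigroup, the only result quoted in the proof of Theorem \ref{thm: kernel} is the local mean value inequality for the ordinary heat equation. No off-diagonal kernel bound is assumed.

The ingredients are classical. Exponential weights go back to Gaffney \cite{Ga1959} and Davies \cite{Da1987}, and combining them with a mean value inequality is standard for the heat equation, see \cite{Gr2009}. Formula (\ref{average}) below is the Weierstrass formula for the square of a group generator \cite[Section 3.7]{ABHN2011}, with the line of integration moved to the right. Integrals of the heat semigroup along vertical lines are also familiar from spectral multiplier theory \cite{DOS2002}. What makes the proof short is placing this line according to the slope of the weight, so that the resulting bound is again an exact Gaussian integral. For Theorem \ref{thm: uniqueness} we transfer the problem to the real line by the wave equation, in the spirit of \cite{Ka1977, CGT1982}, and there we use T\"acklind's idea \cite{Ta1936} of deriving uniqueness from quasi-analyticity.

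Section 2 contains the weighted $L^2$ estimates, and Theorem \ref{thm: kernel} is deduced from them in Section 3. Theorem \ref{thm: uniqueness}, whose proof is independent of these two sections, and Corollary \ref{cor} are proved in Section 4.

\section{Weighted $L^2$ estimates}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of the complex space $L^2(M)$, on which $\Delta$ is self-adjoint and nonpositive, with domain contained in $H_0^1(M)$. In this section $\alpha\geq0$, and $\phi$ is any bounded real Lipschitz function with $|\n\phi|\leq\alpha$.

\subsection{The heat semigroup at complex times}

\begin{lem}\label{lem: complex}
For $\re z>0$ and $f\in L^2(M)$,
\[
\|e^\phi e^{z\Delta}f\|\leq e^{\alpha^2|z|^2/\re z}\,\|e^\phi f\|.
\]
\end{lem}

\begin{proof}
Let $v=e^{\tau z\Delta}f$ for $\tau>0$. Then $v$ lies in the domain of $\Delta$ and $e^{2\phi}v\in H_0^1(M)$, so
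\[
\begin{split}
\frac12\frac{d}{d\tau}\|e^\phi v\|^2&=\re\big(z\langle\Delta v,e^{2\phi}v\rangle\big)\\
&\leq-(\re z)\|e^\phi\n v\|^2+2\alpha|z|\,\|e^\phi\n v\|\,\|e^\phi v\|\leq\frac{\alpha^2|z|^2}{\re z}\|e^\phi v\|^2.
\end{split}
\]
Integrate this differential inequality over $0<\tau\leq1$.
\end{proof}

\subsection{A Gaussian average}

We factor the biharmonic semigroup at time $1$ as
\begin{equation}\label{factor}
e^{-\Delta^2}=e^\Delta Ae^\Delta,\qquad A=e^{-\Delta^2-2\Delta}.
\end{equation}
The operator $A$ is bounded, since $e^{-\lambda^2+2\lambda}\leq e$ for real $\lambda$.

\begin{lem}\label{lem: A}
For $f\in L^2(M)$ we have $\|e^\phi Af\|\leq e^{8\alpha^4+9\alpha^2+3}\,\|e^\phi f\|$.
\end{lem}

\begin{proof}
Let $\beta=1+4\alpha^2$ and $z=\beta+is$. The formula $\int_\R e^{-s^2/4+is\xi}ds=\sqrt{4\pi}\,e^{-\xi^2}$, with $\xi=\frac{\beta+2}{2}-\lambda$, gives
\[
\frac1{\sqrt{4\pi}}\int_\R e^{(z+2)^2/4}e^{-z\lambda}\,ds=e^{(\beta+2)^2/4-\beta\lambda-\xi^2}=e^{-\lambda^2+2\lambda}.
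\]
The integral converges absolutely and uniformly for $\lambda\geq0$. By the spectral theorem,
\begin{equation}\label{average}
Af=\frac1{\sqrt{4\pi}}\int_\R e^{(z+2)^2/4}\,e^{z\Delta}f\,ds.
\end{equation}
Multiply by $e^\phi$ and apply Lemma \ref{lem: complex} under the integral. By the choice of $\beta$, the exponent that appears is
\[
\frac{(\beta+2)^2-s^2}{4}+\frac{\alpha^2(\beta^2+s^2)}{\beta}=8\alpha^4+7\alpha^2+\frac94-\frac{s^2}{4\beta}.
\]
The lemma follows because $(4\pi)^{-1/2}\int_\R e^{-s^2/(4\beta)}ds=\sqrt\beta\leq e^{2\alpha^2}$.
\end{proof}

\subsection{The mean value inequality for the heat equation}

Curvature enters only through the following standard inequality, see \cite[Section 5]{Sal1992} or \cite[Section 1]{LT1991}. If $Ric\geq-K$ on $B(x,2)$, then every real solution of $\partial_\tau v=\Delta v$ on $M\times(0,\infty)$ satisfies
\begin{equation}\label{mvi}
|v(x,1)|\leq\Gamma_x\Big(\int_0^1\int_{B(x,1)}v^2\Big)^{1/2},\qquad\Gamma_x=\frac{C(n)e^{C(n)\sqrt K}}{\sqrt{V_x(1)}}.
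\end{equation}
Let $H$ be the ordinary heat kernel and put $h_x=H(x,\cdot,1)\in L^2(M)$, so that $e^\Delta f(x)=\langle f,h_x\rangle$.

\begin{lem}\label{lem: h}
If $Ric\geq-K$ on $B(x,2)$, then $\|e^{\phi}h_x\|\leq\Gamma_x\,e^{\phi(x)+\alpha+\alpha^2}$.
\end{lem}

\begin{proof}
Let $f=e^{2\phi}h_x$. On $B(x,1)$ we have $1\leq e^{\phi(x)+\alpha}e^{-\phi}$. By (\ref{mvi}), and by Lemma \ref{lem: complex} with weight $-\phi$ and $z=\tau$,
\[
\|e^\phi h_x\|^2=e^\Delta f(x)\leq\Gamma_xe^{\phi(x)+\alpha}\sup_{0<\tau\leq1}\|e^{-\phi}e^{\tau\Delta}f\|\leq\Gamma_xe^{\phi(x)+\alpha+\alpha^2}\|e^\phi h_x\|.\qedhere
\]
\end{proof}

\section{Decay estimate for the fundamental solution}

\begin{proof}[Proof of Theorem \ref{thm: kernel}]
The statement is invariant under scaling of the metric, so we may assume $t=1$. By (\ref{factor}), the operator $e^{-\Delta^2}$ has the kernel $\langle Ah_x,h_y\rangle$. Since $\langle h_x,h_y\rangle=H(x,y,2)$ is continuous, so is the map $x\mapsto h_x\in L^2(M)$. Hence this kernel is continuous and equals $b(x,y,1)$ everywhere.

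Write $d=d(p,q)$ and take $\phi=\alpha\min\{d(p,\cdot),d\}$, so that $\phi(p)=0$ and $\phi(q)=\alpha d$. We use Lemma \ref{lem: A}, and then Lemma \ref{lem: h} with $\phi$ at $p$ and with $-\phi$ at $q$:
\[
\begin{split}
|b(p,q,1)|=|\langle e^\phi Ah_p,e^{-\phi}h_q\rangle|&\leq e^{8\alpha^4+9\alpha^2+3}\,\|e^\phi h_p\|\,\|e^{-\phi}h_q\|\\
&\leq\Gamma_p\Gamma_q\exp\big(8\alpha^4-\alpha d+11\alpha^2+2\alpha+3\big).
\end{split}
\]
Choose $\alpha=(d/32)^{1/3}$. Then $8\alpha^4-\alpha d=-24\alpha^4=-\sigma d^{4/3}$, and the remaining terms are at most $12\alpha^2+4\leq2d^{2/3}+4$. For every $c<\sigma$ we conclude that
\[
|b(p,q,1)|\leq\Gamma_p\Gamma_q\,e^{-\sigma d^{4/3}+2d^{2/3}+4}\leq C(c)\,\Gamma_p\Gamma_q\,e^{-c\,d^{4/3}}.\qedhere
\]
\end{proof}

\section{Uniqueness for the Cauchy problem and a corollary}

\subsection{Preliminaries}

We quote two classical results.

\emph{Finite propagation speed} \cite{Ch1973, CGT1982}. Let $M$ be complete and $\varphi\in C_c^\infty(M)$. Then $w_s=\cos(s\sqrt{-\Delta})\varphi$ is a smooth solution of $\partial_s^2w=\Delta w$ on $M\times\R$, and $w_s$ is supported within distance $|s|$ of the support of $\varphi$.

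\emph{The Denjoy--Carleman theorem} \cite[Theorem 1.3.8]{Ho1990}. Let $g$ be smooth on a compact interval and vanish to infinite order at one point. If $\sum_{m\geq1}\|g^{(m)}\|_\infty^{-1/m}=\infty$, then $g\equiv0$. (Infinite terms are allowed in the sum.)

We also use the fundamental solution of $\partial_t+\partial_s^4$ on the line,
\[
k(s,t)=\frac1{2\pi}\int_\R e^{is\xi-t\xi^4}d\xi=t^{-1/4}k(t^{-1/4}s,1).
\]
Here $k(\cdot,1)$ is a Schwartz function with integral $1$. Hence as $t\to0$, $k(\cdot,t)$ is an approximate identity, and $k$ and all its derivatives tend to $0$ uniformly on $|s|\geq1$. Moreover
\begin{equation}\label{line}
|\partial_s^Nk(s,t)|\leq N!\,(3/|s|)^{N+1},\qquad s\neq0,\quad t>0,\quad N\geq0.
\end{equation}
To see this, let $s>0$ by symmetry and write $\partial_s^Nk=\frac1\pi\re\int_0^\infty(i\xi)^Ne^{is\xi-t\xi^4}d\xi$. The integrand decays exponentially in the sector $0\leq\arg\xi\leq\pi/8$, so we may integrate along the ray $\arg\xi=\pi/8$. There $|e^{-t\xi^4}|=1$ and $|e^{is\xi}|\leq e^{-s|\xi|/3}$, which gives (\ref{line}).

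\subsection{Proof of uniqueness}

\begin{proof}[Proof of Theorem \ref{thm: uniqueness}]
Fix $\varphi\in C_c^\infty(M)$ and $0<T'<T$. It suffices to show that $g(t)=\int_Mu(x,t)\varphi(x)\,dx$ vanishes on $(0,T']$. Choose $R_0\geq1$ so that $\varphi$ is supported in $B(p,R_0)$ and (\ref{class}) holds for $R\geq R_0$. Below $R\geq R_0$, and the positive constants $C,c,c'$ do not depend on $R$, $m$, $s$ or $t$.

\textbf{Step 1: reduction to the line.} Let
\[
U(s,t)=\int_Mu(x,t)w_s(x)\,dx,\qquad\text{so that}\quad U(0,t)=g(t).
\]
Since $w_s$ has compact support, $\partial_tU=-\int_Mu\,\Delta^2w_s=-\partial_s^4U$. Also $\|\Delta^{2j}w_s\|\leq\|\Delta^{2j}\varphi\|$ by the spectral theorem, so
\[
|\partial_t^jU(s,t)|\leq\|\Delta^{2j}\varphi\|\,\|u(\cdot,t)\|_{L^2(B(p,3R))},\qquad|s|\leq2R,\quad j\geq0.
\]
In particular $U(\cdot,t)\to0$ locally uniformly as $t\to0$. Fix an integer $N\geq a/2$ and a smooth function $\theta(t)$ equal to $1$ on $[0,T']$ and to $0$ near $T$. For $|s|\leq2R$ and $0<t\leq T'$, Taylor's formula at $T$, the Cauchy--Schwarz inequality and (\ref{class}) give
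\begin{equation}\label{U}
\begin{split}
|U(s,t)|&\leq\int_t^T\frac{(\tau-t)^N}{N!}\,\big|\partial_\tau^{N+1}(\theta U)(s,\tau)\big|\,d\tau\\
&\leq C\int_0^T\tau^N\|u(\cdot,\tau)\|_{L^2(B(p,3R))}\,d\tau\leq Ce^{L(3R)}.
\end{split}
\end{equation}

\textbf{Step 2: derivatives of $g$.} Fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$, and for $t>0$ put
\[
\omega(s,t)=(\partial_t+\partial_s^4)\big(\chi(s/R)k(s,t)\big)=\sum_{j=0}^3\binom4jR^{j-4}\chi^{(4-j)}(s/R)\,\partial_s^jk(s,t).
\]
This function is supported in $R\leq|s|\leq2R$, and it remains smooth when extended by zero to $t\leq0$. Since $\partial_tk=-\partial_s^4k$, estimate (\ref{line}) gives for $m\geq1$
\begin{equation}\label{omega}
\int_\R|\partial_t^m\omega(s,t)|\,ds\leq C\,(4m+3)!\,(3/R)^{4m}\leq(Cm/R)^{4m}.
\end{equation}
The integral $\int_\R\chi(s/R)k(s,t-\tau)U(s,\tau)\,ds$ tends to $0$ as $\tau\to0$ and to $g(t)$ as $\tau\to t$. Computing its $\tau$-derivative by parts, we obtain
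\[
g(t)=-\int_0^t\int_\R\omega(s,t-\tau)U(s,\tau)\,ds\,d\tau.
\]
Thus $g$ is smooth on $[0,T']$ and vanishes to infinite order at $0$. By (\ref{U}) and (\ref{omega}), on this interval
\begin{equation}\label{g}
\|g^{(m)}\|_\infty\leq(Cm/R)^{4m}e^{L(3R)},\qquad m\geq1,\quad R\geq R_0.
\end{equation}

\textbf{Step 3: quasi-analyticity.} Let $I_m=\{R\geq R_0:L(3R)\leq m\}$. By (\ref{g}), $\|g^{(m)}\|_\infty^{-1/m}\geq cR^4/m^4$ for every $R\in I_m$. Therefore
\[
\begin{split}
\sum_{m\geq1}\|g^{(m)}\|_\infty^{-1/m}\geq c\sum_{m\geq1}\frac1{m^4}\int_{I_m}R^3\,dR&=c\int_{R_0}^\infty R^3\sum_{m\geq L(3R)}\frac1{m^4}\,dR\\
&\geq c'\int_{R_0}^\infty\frac{R^3}{L(3R)^3}\,dR=\infty,
\end{split}
\]
and $g\equiv0$ by the Denjoy--Carleman theorem.
\end{proof}

\subsection{Proof of the conservation law and the $L^\infty$ estimate}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $r=t^{1/4}$ and $S_j=\{y:(j-1)r\leq d(x,y)<jr\}$ for $j\geq1$. Volume comparison gives $V_y(jr)\leq j^ne^{C(n)\sqrt Kjr}V_y(r)$ for every $y\in M$, and $V_x(r)\leq V_y((j+1)r)$ for $y\in S_j$. So Theorem \ref{thm: kernel} implies
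\[
\int_{S_j}|b(x,y,t)|\,dy\leq C(n)\,j^{2n}\exp\big(C(n)\sqrt K\,jr-\tfrac15(j-1)^{4/3}\big).
\]
Summing in $j$, we find that $\int_M|b(x,y,t)|\,dy$ is bounded on $M\times(0,T]$, and is at most $C(n)$ when $K=0$. The contribution of $\{d(x,y)\geq1\}$ tends to $0$ as $t\to0$, uniformly in $x$.

For bounded $u_0$ put $v(x,t)=\int_Mb(x,y,t)u_0(y)\,dy$. It is the bounded pointwise limit of the solutions $v_R=e^{-t\Delta^2}(u_0\mathbf 1_{B(p,R)})$. Hence it solves (\ref{eqn}) in distributions, and it is smooth by parabolic regularity. As $t\to0$ we have $v-v_{R+1}\to0$ uniformly on $B(p,R)$, so $v\to u_0$ in $L^2_{loc}$.

Volumes of balls grow at most exponentially, so bounded functions satisfy (\ref{class}) with $L(R)=CR$. Let $u$ be any solution with initial data $u_0$ satisfying (\ref{class}). Then $u-v$ satisfies the first condition in (\ref{class}) with $C\max\{L(R),R\}$ in place of $L(R)$. The second condition persists as well. This is clear if $L(R)\geq R$ for all large $R$. Otherwise $L(R)<R$ for arbitrarily large $R$, and for those $R$,
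\[
\int_1^R\frac{\rho^3}{\max\{L(\rho),\rho\}^3}\,d\rho\geq\frac{R^4-1}{4R^3}.
\]
Theorem \ref{thm: uniqueness} now gives $u=v$. The choice $u\equiv1$ yields the conservation law, and the bound $\int_M|b|\,dy\leq C(n)$ for $K=0$ yields the $L^\infty$ estimate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABHN2011} W. Arendt, C. J. K. Batty, M. Hieber and F. Neubrander, \emph{Vector-valued Laplace transforms and Cauchy problems}, 2nd ed., Birkh\"auser, 2011.

\bibitem{BG2013} G. Barbatis and F. Gazzola, \emph{Higher order linear parabolic equations}, arXiv:1212.5099.

\bibitem{CGT1982} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

\bibitem{Ch1973} P. R. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. 12 (1973), 401--414.

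\bibitem{Da1987} E. B. Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. 109 (1987), 319--333.

\bibitem{Du2000} N. Dungey, \emph{Sharp constants in higher-order heat kernel bounds}, Bull. Austral. Math. Soc. 61 (2000), 189--200.

\bibitem{DOS2002} X. T. Duong, E. M. Ouhabaz and A. Sikora, \emph{Plancherel-type estimates and sharp spectral multipliers}, J. Funct. Anal. 196 (2002), 443--485.

\bibitem{Ga1959} M. P. Gaffney, \emph{The conservation property of the heat equation on Riemannian manifolds}, Comm. Pure Appl. Math. 12 (1959), 1--11.

\bibitem{Gr2009} A. Grigor'yan, \emph{Heat kernel and analysis on manifolds}, AMS/IP Studies in Advanced Mathematics 47, 2009.

\bibitem{He2022} F. He, \emph{On the biharmonic heat equation on complete Riemannian manifolds}, arXiv:2203.14734.

\bibitem{Ho1990} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

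\bibitem{Ka1977} Y. Kannai, \emph{Off diagonal short time asymptotics for fundamental solutions of diffusion equations}, Comm. Partial Differential Equations 2 (1977), 781--830.

\bibitem{LT1991} P. Li and L.-F. Tam, \emph{The heat equation and harmonic maps between complete manifolds}, Invent. Math. 105 (1991), 1--46.

\bibitem{LY1986} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem{Sal1992} L. Saloff-Coste, \emph{Uniformly elliptic operators on Riemannian manifolds}, J. Differential Geom. 36 (1992), 417--450.

\bibitem{St2024} B. Street, \emph{Hypoellipticity and higher order Gaussian bounds}, arXiv:2410.14456.

\bibitem{Ta1936} S. T\"acklind, \emph{Sur les classes quasianalytiques des solutions des \'equations aux d\'eriv\'ees partielles du type parabolique}, Nova Acta Soc. Sci. Upsal. (4) 10 (1936), 1--57.

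\end{thebibliography}

\end{document}
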